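\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Representation formula without extension]{The representation formula in non-axially symmetric domains without an extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dou, Ren and Sabadini proved a representation formula along paths for slice regular functions on arbitrary slice-open subsets of the quaternions. We prove it in one paragraph: the difference of its two sides is a real analytic function of two real variables whose Taylor series at the initial point of the path is zero. No extension theorem or extension lemma is used, and no auxiliary function has to be proved holomorphic. The only property of the imaginary units that enters is that their square is $-1$.
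\end{abstract}

\maketitle

\section{Introduction}

A function of a quaternionic variable can be restricted to each of the complex planes that contain the real axis. Gentili and Struppa \cite{GS07}, building on an idea of Cullen \cite{Cu65}, studied the functions for which all these restrictions are holomorphic, now called slice regular. Much of their theory rests on the representation formula of Colombo, Gentili, Sabadini and Struppa \cite[Theorem 3.2]{CGSS09}, which recovers a slice regular function on an axially symmetric slice domain from its values on two half-planes.

Without axial symmetry that formula can fail, see \cite{DR18} and \cite[Section 8]{DRS23a}. The main theorem of Dou, Ren and Sabadini \cite[Theorem 2.11]{DRS23a} says that it survives along paths issuing from the real axis, even if the set is only assumed to be open in each plane.\footnote{Numbered references to \cite{CGSS09,DRS23a,DRS23b} follow the arXiv versions.} Their proof passes through connectedness in the slice topology, an identity principle for that topology, an extension theorem, and several characterizations of slice and path-slice functions.

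Related results followed. Gentili and Stoppato \cite{GSt21} deduced a local representation formula on slice domains from a local extension theorem. Dou, Ren, Sabadini and Yang \cite{DRSY21} treated several octonionic variables. In \cite{DRS23b}, Dou, Ren and Sabadini proved the formula along paths again, for general slice-cones, using an extension lemma and Moore--Penrose inverses. The proofs in \cite{CGSS09,DRS23a,DRS23b,GSt21} share one step: the right-hand side of the formula is used to define a new function, and this function is shown to be holomorphic. Only then is it compared with the given one. So one may ask:

\medskip
\textbf{Does the representation formula need an extension result at all?}
\medskip

It does not. For three fixed imaginary units, the formula is a linear relation with constant coefficients among three functions on an open subset of $\mathbb{R}^2$. These functions are holomorphic for different complex structures on $\mathbb{H}$, which is why it takes work to show that a combination of them is holomorphic. But all three are real analytic, and so is every linear combination of them. It is therefore enough to check the relation on Taylor coefficients at one real point, where it is immediate.

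The ingredients are not new. That the derivatives at a real point do not depend on the plane is the observation behind the power series expansion in \cite{GS07}. Comparing the two sides on the real axis goes back at least to \cite{CGSS09}, and working in a complex neighbourhood of the path is, to our knowledge, already done in \cite{DRS23b}. Our contribution is the removal of the extension step.

The paper is organized as follows. Section \ref{sc-mr} gives the definitions and the statement. Section \ref{sc-rf} contains the entire proof. In Section \ref{sc-ps} we deduce that slice regular functions are path-slice, and show that the same argument works over slice-cones. Section \ref{sc-fr} compares the proof with the earlier ones.

\section{Main results}\label{sc-mr}

We use the terminology of \cite{DRS23a}. Let $\mathbb{S}:=\{q\in\mathbb{H}:q^2=-1\}$. For $L\in\mathbb{S}$ put $\mathbb{C}_L:=\mathbb{R}+\mathbb{R}L$ and
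\begin{equation*}
\mathcal{P}_L:\mathbb{C}\rightarrow\mathbb{C}_L,\qquad x+yi\mapsto x+yL\qquad(x,y\in\mathbb{R}).
\end{equation*}
A path is a continuous map $\gamma:[0,1]\rightarrow\mathbb{C}$, and $\gamma^L:=\mathcal{P}_L\circ\gamma$ is its copy in $\mathbb{C}_L$. We write $\gamma^L\subset\Omega$ when the image of $\gamma^L$ lies in $\Omega$.

\begin{defn}
A set $\Omega\subset\mathbb{H}$ is slice-open if $D_L:=\mathcal{P}_L^{-1}(\Omega)$ is open in $\mathbb{C}$ for every $L\in\mathbb{S}$. A function $f:\Omega\rightarrow\mathbb{H}$ on such a set is slice regular if, for every $L\in\mathbb{S}$, the function
\begin{equation*}
f^L:=f\circ\mathcal{P}_L:D_L\rightarrow\mathbb{H}
\end{equation*}
is of class $C^1$ and satisfies $(\partial_x+L\partial_y)f^L=0$, that is,
\begin{equation}\label{eq-cr}
\partial_y f^L=L\,\partial_x f^L.
\end{equation}
\end{defn}

The following is \cite[Theorem 2.11]{DRS23a}.

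\begin{thm}[Representation Formula]\label{th-rf}
Let $f$ be slice regular on a slice-open set $\Omega\subset\mathbb{H}$, and let $I,J,K\in\mathbb{S}$ with $J\neq K$. For every path $\gamma$ with $\gamma(0)\in\mathbb{R}$ and $\gamma^I,\gamma^J,\gamma^K\subset\Omega$,
\begin{equation}\label{eq-rf}
f\circ\gamma^I=(I-K)(J-K)^{-1}f\circ\gamma^J+(I-J)(K-J)^{-1}f\circ\gamma^K.
\end{equation}
\end{thm}

\begin{rmk}
The set $\Omega$ need not be connected or open in $\mathbb{H}$, and $\gamma$ may cross itself and the real axis any number of times. If $\Omega$ is an axially symmetric slice domain, then all the sets $D_L$ equal one domain that meets $\mathbb{R}$. Every point of this domain is the endpoint of an admissible path, so the theorem contains the classical formula of \cite{CGSS09}.
\end{rmk}

\section{Representation formula}\label{sc-rf}

We use two textbook facts about maps with values in a finite-dimensional vector space.
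\begin{enumerate}[label=(\Alph*)]
\item A holomorphic map is real analytic.
\item If a real analytic map on an open set has zero Taylor series at a point, then it vanishes on the connected component of that point.
\end{enumerate}
Fact (A) applies to each $f^L$. Indeed, letting $i$ act as left multiplication by $L$ makes $\mathbb{H}$ a two-dimensional complex vector space, and \eqref{eq-cr} is the Cauchy--Riemann equation for maps into this space.

\begin{proof}[Proof of Theorem \ref{th-rf}]
Put $a:=(I-K)(J-K)^{-1}$. Then $1-a=(I-J)(K-J)^{-1}$, so \eqref{eq-rf} says that
\begin{equation*}
h:=f^I-f^K-a\,(f^J-f^K)
\end{equation*}
vanishes along $\gamma$. By (A), $h$ is real analytic on the open set $D_I\cap D_J\cap D_K$, which contains $\gamma$. On the real axis every $f^L$ equals $u:=f|_{\Omega\cap\mathbb{R}}$, and iterating \eqref{eq-cr} gives $\partial_y^nf^L=L^n\partial_x^nf^L$. Hence at the real point $x_0:=\gamma(0)$ we have, for all $m,n\ge0$,
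\begin{equation}\label{eq-jet}
\partial_x^m\partial_y^n h(x_0)=\bigl[I^n-K^n-a\,(J^n-K^n)\bigr]\,u^{(m+n)}(x_0).
\end{equation}
The bracket is zero for $n=0$, it is zero for $n=1$ by the choice of $a$, and it is multiplied by $-1$ when $n$ increases by $2$. So $h$ has zero Taylor series at $x_0$. By (B), $h$ vanishes on the connected component of $x_0$, and this component contains $\gamma$.
\end{proof}

\section{Path-slice functions}\label{sc-ps}

Nothing in this section is needed for Theorem \ref{th-rf}. In \cite{DRS23a} that theorem is derived from the fact that slice regular functions have the following property. Here the order is reversed.

\begin{defn}
A function $f:\Omega\rightarrow\mathbb{H}$ is path-slice if, for every path $\gamma$ with $\gamma(0)\in\mathbb{R}$, there are functions $A,B:[0,1]\rightarrow\mathbb{H}$ such that $f\circ\gamma^I=A+IB$ whenever $I\in\mathbb{S}$ and $\gamma^I\subset\Omega$.
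\end{defn}

\begin{cor}[{\cite[Theorem 7.4]{DRS23a}}]\label{co-ps}
If $\Omega$ is slice-open and $f:\Omega\rightarrow\mathbb{H}$ is slice regular, then $f$ is path-slice.
\end{cor}

\begin{proof}
Fix $\gamma$. We may assume that $\gamma^K\subset\Omega$ for some $K\in\mathbb{S}$. If $K$ is the only such unit, take $A:=f\circ\gamma^K$ and $B:=0$. Otherwise fix a second one, $J$, and take
\begin{equation*}
B:=(J-K)^{-1}(f\circ\gamma^J-f\circ\gamma^K),\qquad A:=f\circ\gamma^K-KB.
\end{equation*}
If $\gamma^I\subset\Omega$, then \eqref{eq-rf} reads $f\circ\gamma^I=f\circ\gamma^K+(I-K)B=A+IB$.
\end{proof}

In \cite{DRS23b} there are several variables, and the imaginary units are replaced by complex structures on a real vector space, whose differences need not be invertible. The argument of Section \ref{sc-rf} applies there too.

\begin{prop}\label{pr-gen}
Let $V$ be a finite-dimensional real vector space, and let $\mathcal{C}$ be a nonempty set of linear maps $L:V\rightarrow V$ with $L^2=-1$. Let $\gamma:[0,1]\rightarrow\mathbb{C}^d$ be continuous, with $x_0:=\gamma(0)\in\mathbb{R}^d$. For each $L\in\mathcal{C}$, let $g_L$ be a $V$-valued map on an open neighbourhood of $\gamma$ that is holomorphic when $i$ acts on $V$ as $L$. Assume that the restrictions of the $g_L$ to $\mathbb{R}^d$ all have the same germ $u$ at $x_0$.
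\begin{enumerate}[label=(\roman*)]
\item Let $L_1,\dots,L_k\in\mathcal{C}$, and let $T_1,\dots,T_k$ be real linear maps from $V$ to a finite-dimensional real vector space. If $\sum_jT_j=0$ and $\sum_jT_jL_j=0$, then $\sum_jT_j\,g_{L_j}\circ\gamma=0$.
\item There are $A,B:[0,1]\rightarrow V$ such that $g_L\circ\gamma=A+LB$ for all $L\in\mathcal{C}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By (A), $h:=\sum_jT_jg_{L_j}$ is real analytic on a neighbourhood of $\gamma$. The Cauchy--Riemann equations $\partial_{y_\ell}g_L=L\,\partial_{x_\ell}g_L$ give, for all multi-indices $\alpha,\beta$,
\begin{equation*}
\partial_x^\alpha\partial_y^\beta h(x_0)=\Bigl(\sum_jT_jL_j^{|\beta|}\Bigr)\partial^{\alpha+\beta}u(x_0).
\end{equation*}
The sum in parentheses is $\pm\sum_jT_j$ or $\pm\sum_jT_jL_j$, hence zero. Now apply (B).

(ii) Fix $t\in[0,1]$ and $L_1,\dots,L_k\in\mathcal{C}$, and consider the linear map
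\begin{equation*}
V^2\rightarrow V^k,\qquad (v,w)\mapsto(v+L_jw)_{j=1}^k.
\end{equation*}
A real linear functional $(T_1,\dots,T_k)$ on $V^k$ annihilates its image exactly when $\sum_jT_j=0$ and $\sum_jT_jL_j=0$. By (i), each such functional annihilates $(g_{L_j}(\gamma(t)))_{j=1}^k$, so this vector lies in the image. Thus every finite intersection of the affine subspaces
\begin{equation*}
E_L:=\{(v,w)\in V^2:v+Lw=g_L(\gamma(t))\},\qquad L\in\mathcal{C},
\end{equation*}
is nonempty. A finite intersection of least dimension is contained in every $E_L$. Let $(A(t),B(t))$ be any of its points.
\end{proof}

\begin{rmk}
Let $f$ be weak slice regular on $\Omega$ in the sense of \cite{DRS23b}. Take $g_L(x+yi):=f(x+yL)$, where $L$ runs over the complex structures of the slice-cone for which $\gamma^L\subset\Omega$. Then (ii) is the path-slice property proved in \cite[Section 6]{DRS23b}, obtained here without the extension lemma and without Moore--Penrose inverses.
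\end{rmk}

\section{Final remarks}\label{sc-fr}

The proof of Theorem \ref{th-rf} in \cite{DRS23a} depends on the study of real-connected sets (Section 3 there), the identity principle (Theorem 2.10), the characterizations of slice functions (Proposition 5.2), the extension theorem (Theorem 6.2), the reduction to paths in the upper half-plane (Proposition 7.2), and the path-slice property (Theorem 7.4). Our proof uses none of these.

A stricter comparison is with the method of \cite{CGSS09,DRS23b}, stripped of everything that Theorem \ref{th-rf} does not require. The shortest form we can give to that method has three steps. Write $a$ and $b$ for the two coefficients in \eqref{eq-rf}.
\begin{enumerate}[label=(\arabic*)]
\item Prove the commutation rule $(J-K)^{-1}J=-K(J-K)^{-1}$, and derive the intertwining relations $Ia=aJ$ and $Ib=bK$, or a matrix form of them.
\item Deduce that $g:=af^J+bf^K$ satisfies $(\partial_x+I\partial_y)g=0$.
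\item Check that $g=f^I$ on the real axis, split both maps into two $\mathbb{C}_I$-valued holomorphic functions, and apply the identity theorem near the path.
\end{enumerate}
Steps (1) and (2) form the extension lemma and carry all the noncommutative computation. Section \ref{sc-rf} omits both. What remains is the usual reason why step (3) works, namely that the derivatives at $x_0$ vanish and (B) applies, and in \eqref{eq-jet} it is applied directly to the formula to be proved. The coefficient $a$ enters only through its defining equation $a(J-K)=I-K$, and no imaginary unit is ever moved past another.

Extension theorems are still needed to construct slice regular functions on larger sets, for instance in the study of domains of slice regularity in \cite[Section 9]{DRS23a}. The present argument makes no claim about that problem.

\begin{thebibliography}{9}

\bibitem{CGSS09}
F. Colombo, G. Gentili, I. Sabadini, and D. Struppa, \emph{Extension results for slice regular functions of a quaternionic variable}, Adv. Math. \textbf{222} (2009), no.~5, 1793--1808; arXiv:0905.1861.

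\bibitem{Cu65}
C. G. Cullen, \emph{An integral theorem for analytic intrinsic functions on quaternions}, Duke Math. J. \textbf{32} (1965), 139--148.

\bibitem{DR18}
X. Dou and G. Ren, \emph{Riemann slice-domains over quaternions I}, arXiv:1808.06994.

\bibitem{DRS23a}
X. Dou, G. Ren, and I. Sabadini, \emph{Extension theorem and representation formula in non-axially-symmetric domains for slice regular functions}, J. Eur. Math. Soc. \textbf{25} (2023), 3665--3694; arXiv:2003.10487.

\bibitem{DRS23b}
X. Dou, G. Ren, and I. Sabadini, \emph{A representation formula for slice regular functions over slice-cones in several variables}, Ann. Mat. Pura Appl. (4) \textbf{202} (2023); arXiv:2011.13770.

\bibitem{DRSY21}
X. Dou, G. Ren, I. Sabadini, and T. Yang, \emph{Weak slice regular functions on the $n$-dimensional quadratic cone of octonions}, J. Geom. Anal. \textbf{31} (2021); arXiv:2010.15089.

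\bibitem{GSt21}
G. Gentili and C. Stoppato, \emph{A local representation formula for quaternionic slice regular functions}, Proc. Amer. Math. Soc. \textbf{149} (2021), 2025--2034; arXiv:2005.01077.

\bibitem{GS07}
G. Gentili and D. C. Struppa, \emph{A new theory of regular functions of a quaternionic variable}, Adv. Math. \textbf{216} (2007), 279--301.

\end{thebibliography}

\end{document}
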